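# Polyhedral maximal submanifolds in pseudo-hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in every dimension and codimension, the complete maximal submanifolds of $\mathbf H^{p,q}$ bounded by a lightlike polyhedron. They are those with Euclidean volume growth, those bi-Lipschitz to $\mathbb R^p$, and those whose total scalar curvature on balls grows at most like $r^{p-2}$. Both growth rates are computed from the combinatorics of the boundary. This extends Moriani's theorem on polygonal surfaces. For surfaces, we also weaken asymptotic flatness to the optimal condition $\liminf K>-1/3$, and we show that a parabolic surface with polynomial quartic differential is polygonal.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The curvature of maximal submanifolds. 4. Polyhedral submanifolds. 5. The volume growth and the boundary. 6. The curvature and the volume growth. 7. The case of surfaces. 8. Main theorem.

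## 1. Introduction

### 1.1. General context

Let $\mathbf E$ be a real vector space with a bilinear form of signature $(p,q+1)$, where $p\ge2$. The pseudo-hyperbolic space $\mathbf H^{p,q}$ is its space of negative lines. By a *maximal submanifold* we mean a connected, complete, spacelike $p$-dimensional submanifold with zero mean curvature.

Labourie, Toulisse and Wolf [LTW] for $p=2$, and Seppi, Smith and Toulisse [SST] in general, showed that maximal submanifolds correspond bijectively to certain spheres at infinity. One would like to read the shape of this sphere from the induced metric.

Moriani [Mo] did so for polygons. He proved that a maximal surface is bounded by a lightlike polygon if and only if it has finite total curvature, if and only if it is asymptotically flat. Such a surface is parabolic and has polynomial quartic differential. His argument uses the geometry of Hadamard surfaces and this holomorphic differential, neither of which is available for $p\ge3$.

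### 1.2. Main theorem

The boundary $\partial M$ of a maximal submanifold is a *lightlike polyhedron* if it is a finite union of projective simplices. It then has a canonical decomposition into faces (Section 4.1). A *flag* is a chain of faces $F_1\subset\dots\subset F_p$, where $F_i$ spans a subspace of dimension $i$.

We attach to the polyhedron a *model cone* $X$. For each flag, take a copy of the *chamber*
$$\{t_1\ge\dots\ge t_p\ge t_{p+1}=0\},\qquad |t|^2=\tfrac1p\textstyle\sum t_i^2 .$$
Identify the points $t$ of the chambers of $(F_i)$ and $(F_i')$ when $F_i=F_i'$ for every $i$ with $t_i>t_{i+1}$.

A *hinge* of type $j\in\{1,\dots,p-1\}$ is a cell $\tau=\{t_j=t_{j+1}=t_{j+2}\}$ of $X$. If it lies in $k$ chambers, its cone angle $\theta_\tau$ is $k\pi/3$ for $j<p-1$ and $k\pi/4$ for $j=p-1$. Let $|\tau|$ be the $(p-2)$-volume of its part in the unit ball of $X$, with $|\tau|=1$ if $p=2$.

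Write $B_r$ for the ball of radius $r$ about a fixed point of $M$, and $\omega_p$ for the volume of the Euclidean unit ball.

**Theorem 1.2.1** *(Main Theorem). For a maximal submanifold $M$ of $\mathbf H^{p,q}$, the following conditions are equivalent:*

*(i) $\partial M$ is a lightlike polyhedron;*

*(ii) $\liminf_{r\to\infty} r^{2-p}\int_{B_r}|\mathrm{Scal}|<\infty$;*

*(iii) for every $\varepsilon>0$, $\mathrm{Vol}(B_r\cap\{|\mathrm{Scal}|\ge\varepsilon\})=O(r^{p-2})$;*

*(iv) $\liminf_{r\to\infty} r^{-p}\,\mathrm{Vol}(B_r)<\infty$;*

*(v) $M$ is bi-Lipschitz to $\mathbb R^p$.*

*When they hold,*
$$\lim_{r\to\infty}\frac{\mathrm{Vol}(B_r)}{\omega_pr^p}=\frac{\#\{\text{flags of }\partial M\}}{2^p\,p!},\qquad 
\lim_{r\to\infty}\frac1{r^{p-2}}\int_{B_r}\mathrm{Scal}=2\sum_{\tau}(2\pi-\theta_\tau)|\tau| .$$

For $p=2$, condition (ii) is finite total curvature and (iii) is asymptotic flatness. A polygon with $N+4$ vertices gives Moriani's value $\int K=-\pi N/2$. For $p=3$ and a polyhedron with $m$ edges, Euler's formula turns the two limits into $m/12$ and $-\frac{2\pi}3(m-12)$.

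The exponent $p-2$ cannot be lowered. The flat maximal submanifolds are called pseudo-flats (Section 2.3).

**Corollary 1.2.2.** *If $M$ is not a pseudo-flat, then $\liminf r^{2-p}\int_{B_r}|\mathrm{Scal}|\ge c(p,q)>0$. For $p\geq3$, only pseudo-flats have finite total scalar curvature or are asymptotically flat.*

In dimension two we obtain two further characterizations.

**Theorem 1.2.3.** *For a maximal surface $\Sigma$ in $\mathbf H^{2,n}$ with curvature $K$, conditions (i)–(v) are also equivalent to each of the following:*

*(vi) $\liminf_{x\to\infty}K(x)>-1/3$;*

*(vii) $\Sigma$ is conformal to $\mathbb C$ and its quartic differential is a polynomial.*

*The constant $-1/3$ is optimal for every $n\ge2$.*

In any dimension, it is enough to assume (iii) for a single $\varepsilon_0(p,q)$. This number comes from a compactness argument, and we do not determine its best value when $p\ge3$.

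### 1.3. Related works

#### 1.3.1. Polygonal surfaces

The closest result is [Mo], which contains (i)⇔(ii)⇔(iii)⇒(vii) for $p=2$. Polygons were constructed from polynomial differentials by Tamburelli [Ta] in $\mathbf H^{2,1}$, by Tamburelli and Wolf [TW] for one family in $\mathbf H^{2,2}$, and by Dumas and Wolf [DW] for affine spheres. Lemistre [Le] proved, in $\mathbf H^{2,2}$, decay and integral estimates analogous to Proposition 3.2.1 and Lemma 6.1.1.

#### 1.3.2. Curvature bounds

Moriani and Trebeschi [MT] proved that $\mathrm{Scal}\le0$ in all signatures, and that $\mathrm{Ric}\le0$ when $q=1$. We need $\mathrm{Ric}\le0$ for all $q$, and prove it in Theorem 3.1.1. The argument is in the spirit of Calabi's for affine spheres [Ca].

#### 1.3.3. Hilbert geometry

Conditions (iv) and (v) have known counterparts for convex bodies. Polytopes are characterized by having a Hilbert metric bi-Lipschitz to Euclidean space [Be, V1, CV], and by having finite asymptotic volume [V2]. That volume counts flags [VW]. Section 5 adapts the scheme of Vernicos [V2].

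### 1.4. Overview of the proof

If $\partial M$ is a polyhedron, projecting the cone over $\partial M$ to $M$ gives a bi-Lipschitz map $X\to M$. This map is almost isometric far from the walls of the chambers. The Ricci bound excludes shortcuts along the walls, and it forces $M$ to split asymptotically along each hinge. This gives the two formulas.

Conversely, each exposed ray of the convex hull of $\partial M$ contributes at least $cr^p$ to the volume. Hence (iv) implies (i).

The main step is to bound the volume by the curvature. Where $M$ is almost flat it carries $p$ principal line fields. If the coordinate squares of side $R$ issued from a point avoid the curved region, then a whole ball of radius $cR$ avoids it. So, unless $M$ is flat, every point sees the curved region along such a square. A transport argument then bounds $\mathrm{Vol}(B_r)$ by $Cr^2$ times the volume of the curved region in $B_{Cr}$.

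### 1.5. Organization of the paper

Section 2 gathers known facts and a criterion for almost flatness. Section 3 proves the curvature estimates. Section 4 describes polyhedral submanifolds, and Sections 5 and 6 prove the converse implications. Section 7 treats surfaces, and Section 8 assembles the proof.

## 2. Preliminaries

We lift maximal submanifolds to the quadric $\{\langle x,x\rangle=-1\}$. Adding negative directions to $\mathbf E$ does not affect the statements, so we assume $q\ge p$. Except in Section 4, the positive constants $c$ and $C$ depend only on $(p,q)$.

### 2.1. Maximal submanifolds

Let $\mathcal C$ be the cone over $\partial M$, that is, the set of limits $\lim\lambda_kx_k$ with $x_k\in M$ and $\lambda_k\to0^+$. Let $\mathcal K$ be its convex hull. Fix $o\in M$, put $U=T_oM$ and $V=U^\perp$, and let $\mathrm{pr}:\mathbf E\to U$ be the orthogonal projection.

We use the following facts. The first three are in [SST], and the last is [MT, Theorem A].

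* **(F1)** The map $\mathrm{pr}$ restricts to a diffeomorphism $M\to U$ and to a homeomorphism $\mathcal C\to U$. Distinct points of $M$ satisfy $\langle x,y\rangle<-1$. The warped projection $M\to\mathbf H^p$ does not decrease lengths, so $d(o,x)\le\operatorname{arsinh}|\mathrm{pr}(x)|$.
* **(F2)** $M$ is determined by $\mathcal C$.
* **(F3)** A sequence of pointed maximal submanifolds whose base points and tangent spaces stay in a compact set subconverges, smoothly on compact sets, to a pointed maximal submanifold. The boundaries converge in the Hausdorff topology.
* **(F4)** The function $\sigma:=-\mathrm{Scal}$ is nonnegative. If it vanishes at a point, $M$ is a pseudo-flat.

By (F3), maximal submanifolds have uniformly bounded geometry, and all derivatives of the second fundamental form $\mathrm{II}$ are uniformly bounded.

For normal vectors write $\nu\cdot\nu'=-\langle\nu,\nu'\rangle$. Let $A_1,\dots,A_q$ be the shape operators in an orthonormal normal frame, and put $A_0=\mathrm{Id}$. With Greek indices running from $0$ to $q$, the Gauss equation and Simons' identity (see [Is]) read
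$$\sec(e_i,e_j)=-\sum_\alpha\big((A_\alpha)_{ii}(A_\alpha)_{jj}-(A_\alpha)_{ij}^2\big),\qquad \mathrm{Ric}=\sum_\alpha A_\alpha^2-p\,\mathrm{Id},\tag{1}$$
$$\Delta A_\alpha=-pA_\alpha+\sum_\beta \operatorname{tr}(A_\alpha A_\beta)A_\beta+\sum_\beta[A_\beta,[A_\beta,A_\alpha]].\tag{2}$$
In particular $\mathrm{Ric}\ge-(p-1)$.

### 2.2. Linear functions

For $w\in\mathbf E$, put $u_w=-\langle\cdot,w\rangle$. On $M$ we have $\Delta u_w=pu_w$ and $\nabla u_w=-w^\top$. Each $x\in M$ defines a Euclidean norm $\|w\|_x^2=2|w^\top|^2-\langle w,w\rangle$, and $|\langle w,w'\rangle|\le\|w\|_x\|w'\|_x$.

**Lemma 2.2.1.**

*(a) If $u_w>0$ on $M$, then $|\nabla\log u_w|\le C$.*

*(b) If $w\in\mathcal K\setminus\{0\}$ and $x\in M$, then $0<u_w(x)\le\|w\|_x\le Cu_w(x)$.*

*(c) If $x\in M$ and $z\in\mathcal C$ satisfy $\mathrm{pr}(x)=\mathrm{pr}(z)$, then $\|x-z\|_o\le1$ and $u_z(x)\le\frac12$.*

*(d) We have $M\subset\mathcal K$, and every isotropic vector of $\mathcal K$ lies in $\mathcal C$.*

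**Proof.** Item (a) is the Cheng–Yau gradient estimate [CY].

By (F1), any two vectors of $M\cup\mathcal K$ have nonpositive product. For $z\in\mathcal C\setminus\{0\}$ we have $\|z\|_x^2=2|\nabla u_z|^2$, so the nonnegative function $u_z$ cannot vanish. Now (a) gives (b) on $\mathcal C$, and convexity gives it on $\mathcal K$. In particular $\mathcal K$ has a compact base.

In (c), $x-z$ lies in $V$, so $\|x-z\|_o^2=1-2u_z(x)$.

If $u_w\ge0$ on $\mathcal C$, then $u_w$ is bounded below on $M$ by (c). It is then nonnegative by the Omori–Yau maximum principle. Hence $M\subset\mathcal K$. Finally, let $w\in\mathcal K$ be isotropic, and take $z\in\mathcal C$ with the same projection. The vector $z-w\in V$ has nonnegative square, so it is zero. □

For nonzero $z,w\in\mathcal C$, put
$$[z,w]_x=\frac{-\langle z,w\rangle}{u_z(x)u_w(x)}.$$
By the lemma, $0\le[z,w]_x\le C$ and $[z,w]_x\le e^{Cd(x,y)}[z,w]_y$.

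### 2.3. Pseudo-flats

Take vectors $z_1^\pm,\dots,z_p^\pm$ with $\langle z_i^+,z_i^-\rangle=-2p$ and all other products zero. The associated *pseudo-flat* is the maximal isometric embedding of $\mathbb R^p$
$$x(s)=\frac1{2p}\sum_i\big(e^{\sqrt p\,s_i}z_i^++e^{-\sqrt p\,s_i}z_i^-\big).$$
Its boundary cone is the union of the $2^p$ cones spanned by $z_1^{\pm},\dots,z_p^{\pm}$. In the coordinate frame,
$$\mathrm{II}(e_i,e_j)=\delta_{ij}n_i,\qquad n_i\cdot n_j=p\delta_{ij}-1,\qquad x\pm\sqrt p\,e_i+n_i=e^{\pm\sqrt p\,s_i}z_i^\pm.\tag{3}$$
The only linear relation among the $n_i$ is $\sum n_i=0$.

By (F3) and (F4), if $\sigma(x)$ is small, then $(M,x)$ is close to a pointed pseudo-flat, and so is its boundary. The next lemma detects this situation.

**Lemma 2.3.1.** *For $\alpha,\varepsilon>0$ there is $\beta=\beta(p,q,\alpha,\varepsilon)>0$ with the following property. Let $z_1^\pm,\dots,z_p^\pm\in\mathcal C\setminus\{0\}$ satisfy $[z_i^+,z_i^-]_x\ge\alpha$, and $[z_i^\pm,z_j^\pm]_x\le\beta$ for $i\ne j$ and all signs. Then $\sigma(x)<\varepsilon$, $[z_i^+,z_i^-]_x>2$, and the Gram matrix of the vectors $\nabla\log u_{z_i^-}(x)$ is $\varepsilon$-close to $p\,\mathrm{Id}$.*

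**Proof.** Take counterexamples with $\beta\to0$. Normalize $x$ and $T_xM$ by isometries, and scale the vectors so that $u_{z_i^\pm}(x)=1$. Pass to a limit using (F3) and Lemma 2.2.1(b).

Up to scaling, the limit vectors define a pseudo-flat. Its boundary cone is contained in the limit cone by Lemma 2.2.1(d). Both cones are graphs over $U$, so they coincide, and the limit submanifold is this pseudo-flat by (F2). There $\sigma=0$, $[z_i^+,z_i^-]=2p$ and $\nabla\log u_{z_i^-}=\sqrt p\,e_i$, a contradiction. □

## 3. The curvature of maximal submanifolds

### 3.1. The Ricci curvature

**Theorem 3.1.1.** *Every maximal submanifold has nonpositive Ricci curvature.*

**Proof.** Let $\mu$ be the supremum of $\sum_\alpha|A_\alpha v|^2$ over all maximal submanifolds and all unit tangent vectors. By (F3) it is attained, at an eigenvector $v$ of $\sum A_\alpha^2$. Extend $v$ by radial parallel transport, and put
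$$I=\sum\operatorname{tr}(A_\alpha A_\beta)\langle A_\alpha v,A_\beta v\rangle,\quad J=\sum|A_\beta A_\alpha v|^2,\quad H=\sum\langle A_\alpha A_\beta v,A_\beta A_\alpha v\rangle .$$
By (2),
$$0\ge\tfrac12\Delta\sum|A_\alpha v|^2\ge-p\mu+I+J-2H+\mu^2 .$$
The Cauchy–Schwarz inequality gives $H\le J$. For $T_{jkl}=\sum_\alpha(A_\alpha v)_j(A_\alpha)_{kl}$ we have $I=\sum T_{jkl}^2$ and $H=\sum T_{jkl}T_{lkj}$, so also $H\le I$. Thus $\mu\le p$, and (1) concludes. □

The space of Euclidean norms on $\mathbf E$ is a symmetric space. Its distance is $\mathsf d=(\sum\log^2s_k)^{1/2}$, where the $s_k$ are the singular values of one norm relative to the other.

**Corollary 3.1.2.** *For $x,y\in M$, we have $\mathsf d(\|\cdot\|_x,\|\cdot\|_y)\le\sqrt{2p}\,d(x,y)$ and $\|\cdot\|_x\le e^{\sqrt p\,d(x,y)}\|\cdot\|_y$.*

**Proof.** The derivative of $\frac12\|w\|_x^2$ in a unit direction $v$ is
$$2\sum_j\langle w,e_j\rangle\big\langle w,\langle v,e_j\rangle x+\mathrm{II}(v,e_j)\big\rangle .$$
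This quadratic form is off-diagonal in $T_xM\oplus(T_xM)^\perp$. Its block has squared Hilbert–Schmidt norm $\sum|A_\alpha v|^2\le p$. Integrating along a geodesic gives both bounds. □

### 3.2. Exponential decay

Write $S_\varepsilon=\{\sigma\ge\varepsilon\}$.

**Proposition 3.2.1.** *There are $\varepsilon_1,\kappa>0$, depending only on $(p,q)$, such that for $0<\varepsilon\le\varepsilon_1$,*
$$\sigma+|\nabla\mathrm{II}|\le Ce^{-\kappa\,d(\cdot,S_\varepsilon)} .$$
*In particular, $S_\varepsilon$ is empty only if $M$ is a pseudo-flat.*

**Proof.** It suffices to treat $\varepsilon=\varepsilon_1$. On $q$-tuples of traceless symmetric matrices, define
$$W=\tfrac18|\mathrm{Rm}|^2+\tfrac18\sum|[A_\alpha,A_\beta]|^2+\tfrac14|\mathrm{Ric}|^2,$$
where the curvatures are given by the Gauss equation. Expanding the squares gives
$$W=\tfrac14\sum_{\alpha,\beta\ge1}\Big((\operatorname{tr}A_\alpha A_\beta)^2+|[A_\alpha,A_\beta]|^2\Big)-\tfrac p2\sum_{\alpha\ge1}|A_\alpha|^2+\tfrac{p^2(p-1)}4 .$$
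So (2) says that $\Delta\mathrm{II}=\operatorname{grad}W$. Therefore, on $M$,
$$\Delta W=|\operatorname{grad}W|^2+\sum_k\operatorname{Hess}W(\nabla_k\mathrm{II},\nabla_k\mathrm{II}).\tag{4}$$

Let $\mathcal O$ be the $\mathrm O(p)\times\mathrm O(q)$-orbit of the tensor in (3). The function $W$ vanishes on $\mathcal O$, and its Hessian is nonnegative there. A variation $B$ in the kernel of the Hessian preserves the commutators and the sectional curvatures to first order. This gives
$$B_{ij}\in\mathbb R(n_i-n_j)\quad(i\ne j),\qquad B_{ii}\cdot n_j+n_i\cdot B_{jj}=0\quad(\text{all }i,j).\tag{5}$$
The case $i=j$ of the second condition follows from the others, because $\sum n_i=\sum B_{ii}=0$.

The first condition says that the off-diagonal part of $B$ comes from $\mathfrak{so}(p)$. The second says that the diagonal part comes from $\mathfrak{so}(q)$. So the kernel is the tangent space of $\mathcal O$, and $|\operatorname{grad}W|^2\ge cW$ near $\mathcal O$.

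By the Codazzi equation, $\nabla\mathrm{II}$ is totally symmetric and traceless. Let $T$ be such a tensor, and suppose that all its slices $T_{k\cdot\cdot}$ satisfy (5).

* For distinct $i,j,k$, the vector $T_{ijk}$ is proportional to both $n_i-n_j$ and $n_i-n_k$, so it is zero.
* For $i\neq j$, the vector $T_{iij}$ is proportional to $n_i-n_j$ and orthogonal to $n_i$, so it is zero.
* Then $T_{iii}=0$, because $T$ is traceless.

So the last term of (4) is positive definite on such tensors, at $\mathcal O$ and hence near $\mathcal O$. For $\varepsilon_1$ small, we obtain
$$\Delta W\ge c\,(W+|\nabla\mathrm{II}|^2)\quad\text{outside }S_{\varepsilon_1}.$$

Let $\rho=d(x,S_{\varepsilon_1})$. For small $\kappa$, Laplacian comparison shows that $\psi=\cosh(\kappa d(x,\cdot))$ satisfies $\Delta\psi<c\psi$ in the barrier sense. The maximum principle on $B(x,\rho)$ gives $W(x)\le Ce^{-\kappa\rho}$. This bounds $\sigma\le C\sqrt W$.

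Integrating the differential inequality against a cutoff gives $\int_{B(x,1)}|\nabla\mathrm{II}|^2\le Ce^{-\kappa\rho}$. Since $\nabla^2\mathrm{II}$ is bounded, the pointwise estimate follows after decreasing $\kappa$. □

## 4. Polyhedral submanifolds

In this section, constants may depend on $M$.

### 4.1. Faces and flags

If $\partial M$ is a lightlike polyhedron, then $\mathcal K$ is a polyhedral cone. Conversely, assume that $\mathcal K$ is polyhedral. Fix a generator of each extreme ray and call it a *vertex*. The vertices lie in $\mathcal C$.

A positive combination of vertices is isotropic exactly when they are pairwise orthogonal. By Lemma 2.2.1(d), $\mathcal C$ is therefore the union of the totally isotropic faces of $\mathcal K$. So $\partial M$ is a lightlike polyhedron, and these are its *faces*.

By (F1), the faces project to a complete fan in $U$. In particular the maximal faces have dimension $p$, and each face of dimension $p-1$ lies in exactly two of them.

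**Lemma 4.1.1.** *Let $(F_i)$ be a flag, and put $F_0=\{0\}$. There are vertices $y_1,\dots,y_p,w_1,\dots,w_p$ such that $y_1,\dots,y_i$ lie in $F_i$ and span it, and*
$$\langle y_k,w_k\rangle\neq0,\qquad \langle y_i,w_k\rangle=0\ \text{ if }i<k\text{ or }i=k+1 .$$

**Proof.** We first show that for faces $F\subsetneq F'$, some vertex is orthogonal to $F$ but not to $F'$. Take a maximal face $G\supset F'$, and a facet $H$ of $G$ that contains $F$ but not $F'$. The other maximal face through $H$ has a vertex $w\notin G$.

The vertex $w$ is orthogonal to $H$. It is not orthogonal to $G$, because the span of $G$ is a maximal isotropic subspace meeting $\mathcal K$ in $G$. Hence $w^\perp\cap G=H$, and $w$ is as required.

Let $y_1$ be the vertex of $F_1$. For $k<p$, let $F_k'\neq F_k$ be the other face strictly between $F_{k-1}$ and $F_{k+1}$. Choose $y_{k+1}\in F_k'\setminus F_{k-1}$, and choose $w_k$ orthogonal to $F_k'$ but not to $F_{k+1}$. Finally choose $w_p$ orthogonal to $F_{p-1}$ but not to $F_p$. □

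### 4.2. Parametrization by the model cone

Given a flag, let $v_i$ be the sum of the vertices of $F_i$. Put $v_0=0$ and $b_i=v_i-v_{i-1}$. The piecewise linear map $t\mapsto\sum t_i\,\mathrm{pr}(b_i)$ sends the chambers of $X$ to the barycentric subdivision of the fan. It is thus a bi-Lipschitz homeomorphism from $X$ to $\mathbb R^p$.

Likewise,
$$z(t)=\sum_i(\sinh t_i-\sinh t_{i+1})\,v_i=\sum_i\sinh(t_i)\,b_i$$
defines a homeomorphism $X\to\mathcal C$. Let $\Phi(t)$ be the point of $M$ with the same projection as $z(t)$. The map $\Phi:X\to M$ is a homeomorphism, is a diffeomorphism on each closed chamber, and sends $0$ to $o$.

In each chamber, choose a totally isotropic family $y_i^*$ with $\langle y_i,y_k^*\rangle=\delta_{ik}$. Let $g_t$ be the isometry of $\mathbf E$ that multiplies $y_i$ by $e^{t_i}$, multiplies $y_i^*$ by $e^{-t_i}$, and fixes their orthogonal complement. Put
$$m(t)=\min_{1\le j\le p-1}(t_j-t_{j+2}).$$
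This function is comparable to the distance to the hinges.

**Proposition 4.2.1.**

*(a) We have $C^{-1}\|w\|_o\le\|g_tw\|_{\Phi(t)}\le C\|w\|_o$ for all $w\in\mathbf E$.*

*(b) The map $\Phi$ is bi-Lipschitz.*

*(c) The differential of $\Phi$ tends to an isometry as $\min_i(t_i-t_{i+1})\to\infty$.*

*(d) If $t$ and $t'$ lie in one chamber, then $d(\Phi(t),\Phi(t'))\ge|t-t'|-C$.*

*(e) We have $\sigma(\Phi(t))\le Ce^{-c\,m(t)}$.*

**Proof.** Write $x=\Phi(t)$ and $z=z(t)$. The functions $u_{v_k}$ increase with $k$. So Lemma 2.2.1(c) gives $\sinh(t_i)\,u_{v_i}(x)\le u_z(x)\le\frac12$.

Since $x-z$ is bounded, we also have $u_{v_i}(x)\le C$. For the same reason, and because $w_i\perp F_{i-1}$, we have $u_{w_i}(x)\le C(1+\sinh t_i)$. Thus $u_{y_i}(x)\le Ce^{-t_i}$ and $u_{w_i}(x)\le Ce^{t_i}$. The bound $[y_i,w_i]_x\le C$ gives the reverse inequalities, so
$$u_{y_i}(x)\asymp e^{-t_i},\qquad u_{w_i}(x)\asymp e^{t_i}.\tag{6}$$

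*Item (a).* The vectors $e^{t_i}y_i$ and $e^{-t_i}w_i$ are bounded for $\|\cdot\|_x$, and their Gram determinant is a nonzero constant. They span a space of signature $(p,p)$, whose orthogonal complement $E'$ is negative definite. After normalizing $T_xM$ by an isometry, such families stay in a compact set. Hence $\|\xi\|_x^2\le-C\langle\xi,\xi\rangle$ on $E'$.

The space $F_{i-1}^\perp$ is spanned by $E'$, all the $y_k$, and the $w_k$ with $k\ge i$. Consequently
$$\|w\|_x\le Ce^{-t_i}\|w\|_o\ \text{ on }\operatorname{span}F_i,\qquad \|w\|_x\le Ce^{t_i}\|w\|_o\ \text{ on }F_{i-1}^\perp,\tag{7}$$
where the second bound also holds for $i=p+1$. This proves the upper bound in (a). The lower bound follows from $|\langle w,w'\rangle|\le\|g_tw\|_x\|g_tw'\|_x$.

*Item (b).* Along a path in a chamber, $\dot z$ is isotropic and $\dot x-\dot z\in V$. Hence $|\dot x|^2\le2\langle\dot x,\dot z\rangle$. By (7), $|\dot x|\le2\|\dot z\|_x\le C|\dot t|$.

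For the other direction, let $(\xi_i)$ be the basis of $U$ dual to $(\mathrm{pr}(b_i))$. Then
$$\sinh t_i=\langle x,\xi_i\rangle,\qquad \cosh(t_i)\,dt_i=\langle dx,\xi_i\rangle .\tag{8}$$
Since $\xi_i\in F_{i-1}^\perp$, the estimate (7) gives $|dt_i|\le C$.

*Item (e).* By (6) and Lemma 4.1.1, we have $[y_i,w_i]_x\ge c$. For $i\neq k$, the products $[y_i,y_k]_x$, $[y_i,w_k]_x$ and $[w_i,w_k]_x$ are at most $Ce^{-m(t)}$. By Lemma 2.3.1, $S_{\varepsilon_1}$ is contained in $\Phi(\{m\le C\})$. Conclude with (b) and Proposition 3.2.1.

*Item (c).* Write $\xi_i=-\lambda_iw_i+\xi_i'$, with $\lambda_i\ne0$ and $\xi_i'\in F_i^\perp$. By (7), $\|\xi_i'\|_x\le Ce^{t_{i+1}}$. So (8) gives $dt_i=d\log u_{w_i}+o(1)$. By Lemma 2.3.1, the Gram matrix of these forms tends to $p\,\mathrm{Id}$.

*Item (d).* Take a Euclidean norm $\|\cdot\|$ for which all the $g_t$ are symmetric. The norms $\|g_t^{-1}\cdot\|$ and $\|g_{t'}^{-1}\cdot\|$ are at $\mathsf d$-distance $\sqrt{2p}\,|t-t'|$. By (a), they are at bounded distance from $\|\cdot\|_{\Phi(t)}$ and $\|\cdot\|_{\Phi(t')}$ respectively. Apply Corollary 3.1.2. □

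### 4.3. The volume growth

**Theorem 4.3.1.** *We have $d(o,\Phi(t))\sim|t|$ as $|t|\to\infty$, and*
$$\mathrm{Vol}(B_r)\sim\frac{\#\{\text{flags}\}}{2^pp!}\,\omega_pr^p .$$

**Proof.** The lower bound on the distance is item (d). For the upper bound, fix an interior point $t^0$ of the chamber. Join $0$ to $t$ by three segments, passing through $\sqrt{|t|}\,t^0$ and $t+\sqrt{|t|}\,t^0$. Apply (c) to the middle segment and (b) to the other two.

By (b) and (c), the Jacobian of $\Phi$ is bounded and tends to $1$ away from the walls. So $\mathrm{Vol}(B_r)$ is asymptotic to the volume of the ball of radius $r$ in $X$. Each chamber is a fundamental domain for the $2^pp!$ signed permutations of $\mathbb R^p$, and the formula follows. □

### 4.4. The total curvature

**Theorem 4.4.1.** *We have $\lim_{r\to\infty} r^{2-p}\int_{B_r}\sigma=2\sum_\tau(\theta_\tau-2\pi)|\tau|$.*

**Proof.** Fix a hinge $\tau$ of type $j$, with linear span $L\cong\mathbb R^{p-2}$. Near the interior of $\tau$, the cone $X$ is isometric to $L\times Y$, where $Y$ is the flat two-dimensional cone of angle $\theta_\tau$.

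For $s\in\tau$, write $s\to\infty$ when $s_i-s_{i+1}\to\infty$ for all $i\ne j,j+1$. Define $g_s$ using one chamber that contains $\tau$. If $p=2$, then $L=0$, and the first two steps hold trivially with $M_\infty=M$.

**First step: the limit along $\tau$.** As $s\to\infty$, the distinct weights of $(g_s)_{s\in L}$ are totally ordered, with gaps tending to infinity. So for $w\neq0$, the ray of $g_s^{-1}w$ converges to the ray of its leading weight component. Using a basis adapted to the weight filtration, we see that $g_s^{-1}V$ also converges. Its limit is a nonpositive subspace.

By Proposition 4.2.1(a) and (F3), the pointed submanifolds $g_s^{-1}(M,\Phi(s))$ form a precompact family. The convex cone of any sublimit is generated by the leading components of the vertices. By (F2), the $g_s^{-1}M$ therefore converge to a single submanifold $M_\infty$, which is invariant under all $g_\ell$ with $\ell\in L$.

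The maps $\xi\mapsto g_s^{-1}\Phi(s+\xi)$ are uniformly bi-Lipschitz on larger and larger balls of $L\times Y$. They subconverge to a bi-Lipschitz homeomorphism $\Psi:L\times Y\to M_\infty$.

We check that $\Psi$ does not depend on the subsequence. The vector
$$g_s^{-1}z(s+\xi)=\sum\sinh(s_i+\xi_i)\,g_s^{-1}b_i$$
converges. Indeed, when $s_i\to\infty$, the vector $b_i$ is a combination of the $y_k$ with $s_k\ge s_i$. When $s_i=0$, it lies in $F_{p-2}^\perp$. So $\Psi(\xi)$ belongs to the limit of the affine spaces $g_s^{-1}(z(s+\xi)+V)$. By (F1), an affine space with nonpositive direction meets $M_\infty$ at most once.

Hence the whole family converges. Replacing $s$ by $s+\ell$ gives $\Psi(\xi+\ell)=g_\ell\Psi(\xi)$ for $\ell\in L$.

**Second step: the limit splits.** Let $Z$ be the Killing field of $M_\infty$ generated by $\ell\in L$. The function $f=|Z|^2$ is bounded and $L$-invariant. By Bochner's formula and Theorem 3.1.1,
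$$\tfrac12\Delta f=|\nabla Z|^2-\mathrm{Ric}(Z,Z)\ge|\nabla Z|^2 .$$

Let $\chi$ be a compactly supported Lipschitz function on $Y$, viewed on $M_\infty$ through $\Psi$. Integrating on the quotient by a lattice of $L$ gives
$$\int\chi^2|\nabla f|^2\le4\sup f^2\int|\nabla\chi|^2 .$$
Logarithmic cutoffs make the right side tend to zero, since $Y$ has dimension two. So $f$ is constant and $Z$ is parallel. By Proposition 4.2.1(c), $|Z|=|\ell|$.

Since $M_\infty$ is simply connected, it splits isometrically as $L\times\Sigma$, with $L$ acting by translations.

**Third step: the curvature of $\Sigma$.** The map $\Psi$ induces a bi-Lipschitz homeomorphism $\bar\Psi:Y\to\Sigma$. It inherits item (c) of Proposition 4.2.1, and item (d) for distances to the apex. As in Theorem 4.3.1, balls of radius $r$ in $\Sigma$ have area asymptotic to $\theta_\tau r^2/2$.

The surface $\Sigma$ is complete and simply connected, with curvature $-\sigma/2\le0$. The Gauss–Bonnet formula then gives $\int_\Sigma\sigma=2(\theta_\tau-2\pi)$.

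**Fourth step: summation.** Let $Q\subset L$ be a unit cube, and let $D_\rho\subset Y$ be the disc of radius $\rho$ about the apex. By the first two steps,
$$\int_{\Phi(s+Q\times D_\rho)}\sigma\longrightarrow\int_{\bar\Psi(D_\rho)}\sigma\qquad(s\to\infty).$$

Consider the ball of radius $r$ in $X$. By Proposition 4.2.1(b) and (e), its points at distance at least $\rho$ from all hinges contribute at most $Ce^{-c\rho}r^{p-2}$ to the integral of $\sigma$. For fixed $\rho$, the remaining part is tiled, up to volume $o(r^{p-2})$, by sets $s+Q\times D_\rho$ with $s$ far from the boundary of its hinge. The hinge $\tau$ carries $(|\tau|+o(1))r^{p-2}$ of these sets.

Let $r\to\infty$ and then $\rho\to\infty$. Theorem 4.3.1 allows us to replace the image of the ball by $B_r$. □

## 5. The volume growth and the boundary

From now on, $M$ is an arbitrary maximal submanifold.

### 5.1. A uniform lower bound

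**Proposition 5.1.1.** *For $x\in M$ and $r\ge2^p$, we have $\mathrm{Vol}\,B(x,r)\ge cr^p$.*

**Proof.** Let $\Pi\subset\mathbf E$ be a positive definite subspace of dimension $p-m$, and put $N=M\cap\Pi^\perp$. The intersection is transverse, because $(T_xM)^\perp$ is negative definite. So $N$ is a complete $m$-dimensional submanifold. We prove by induction on $m$ that
$$\mathrm{Vol}_m(N\cap B(x,r))\ge c_mr^m\qquad(x\in N,\ r\ge2^m).$$
The case $m=0$ is clear, and the case $m=p$ is the proposition.

Let $m\geq1$. Inside $\Pi^\perp$, the normal spaces of $N$ are negative definite. This gives $|\nabla^Nu_x|^2\ge u_x^2-1$. So $\operatorname{arcosh}u_x$ has gradient of length at least $1$ on $N\setminus\{x\}$. Follow this gradient from a point close to $x$. We obtain a path in $N$, of length less than $r/2$, from $x$ to a point $y$ with $u_x(y)=\cosh(r/4)$.

The function $f=\log(u_x/u_y)$ is $C$-Lipschitz. Along the path it takes every value $s$ with $|s|\le\log\cosh(r/4)$. For these values, the vector $x-e^sy\in\Pi^\perp$ has square
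$$2e^s\big(\cosh(r/4)-\cosh s\big)>0 .$$
Hence $N\cap\{f=s\}$ is a section of the same kind, of dimension $m-1$, and it meets $B(x,r/2)$. By induction, its volume in $B(x,r)$ is at least $c_{m-1}(r/2)^{m-1}$. The coarea formula completes the step. □

### 5.2. Exposed rays

**Theorem 5.2.1.** *If $\liminf r^{-p}\,\mathrm{Vol}(B_r)<\infty$, then $\partial M$ is a lightlike polyhedron.*

**Proof.** Let $z_1,\dots,z_k\in\mathcal C$ generate distinct exposed rays of $\mathcal K$, with $|\mathrm{pr}(z_i)|=1$. Choose $y_i\in\mathbf E$ such that $u_{y_i}$ vanishes at $z_i$ and is positive on $\mathcal K\setminus\mathbb Rz_i$. Since $M\subset\mathcal K$, the function $u_{y_i}$ is positive on $M$. So $\log u_{y_i}$ is $C$-Lipschitz, with $C$ independent of $y_i$.

Let $x_i\in M$ have the same projection as $\sinh(r)z_i$. Then $d(o,x_i)\le r$, and $x_i=\sinh(r)z_i+O(1)$ by Lemma 2.2.1(c). As $r\to\infty$, $u_{y_i}(x_i)$ stays bounded, while $u_{y_i}(x_j)\asymp e^r$ for $j\ne i$. Hence $d(x_i,x_j)\ge r/C-O(1)$.

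For large $r$, the ball $B(o,2r)$ thus contains $k$ disjoint balls of radius $cr$. By Proposition 5.1.1, $\liminf r^{-p}\,\mathrm{Vol}(B_r)\ge ck$. So $\mathcal K$ has finitely many exposed rays.

By Straszewicz's theorem, the exposed points of a compact convex set are dense in its extreme points. Therefore $\mathcal K$ is polyhedral, and Section 4.1 applies. □

## 6. The curvature and the volume growth

**Theorem 6.0.1.** *There is $\varepsilon_0=\varepsilon_0(p,q)>0$ with the following property. If $M$ is not a pseudo-flat, there is $o\in M$ such that for all $r\ge C$,*
$$\mathrm{Vol}\,B(o,r)\le Cr^2\,\mathrm{Vol}\big(S_{\varepsilon_0}\cap B(o,Cr)\big).$$

The proof uses three small constants, chosen in the order $a$, $\varepsilon$, $\delta$. They depend only on $(p,q)$, and $\varepsilon\le\varepsilon_1$. Put
$$S=S_\varepsilon,\qquad d_S=d(\cdot,S),\qquad \eta=e^{-\kappa d_S}.$$
By Proposition 3.2.1, $S$ is not empty. Fix $o\in S$.

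### 6.1. An integral estimate

**Lemma 6.1.1.** *We have $\int_{B(o,r)}\eta\le C\,\mathrm{Vol}(S_{\varepsilon/2}\cap B(o,2r+2))$.*

**Proof.** Let $(s_i)$ be a maximal $1$-separated subset of $S$. Assign each point of $M$ to a nearest $s_i$.

Consider a minimizing geodesic from $s_i$ to a point assigned to it. At time $t$ we have $d_S\ge t-1$. So for $t>1$, Theorem 3.1.1 gives $\mathrm{Ric}\ge-\sigma>-\varepsilon$ along it. By Riccati comparison, the volume density in polar coordinates is at most $C(1+t)^{p-1}e^{t\sqrt{(p-1)\varepsilon}}$. We choose $\varepsilon$ so that $\sqrt{(p-1)\varepsilon}<\kappa$. Then the integral of $\eta$ over the points assigned to $s_i$ is at most $C$.

Points of $B(o,r)$ are assigned to centers in $B(o,2r+1)$. By bounded geometry, the $s_i$ are the centers of disjoint balls of definite volume contained in $S_{\varepsilon/2}$. The estimate follows. □

### 6.2. Principal directions

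On a pseudo-flat, $|\mathrm{II}(v,v)|^2=p\sum v_i^4-1$ is a Morse function on the unit sphere. Its local maxima are the $\pm e_i$. For $\varepsilon$ small, the same function has exactly $2p$ local maxima at each point of $M\setminus S$. We call them *principal directions*. They come in opposite pairs, and distinct pairs are almost orthogonal.

The principal directions form a finite cover $\mathcal P\to M\setminus S$, which we equip with the lifted metric. It carries a tautological unit vector field $v$, with local flow $\phi_s$. Since $v$ is a smooth equivariant function of $\mathrm{II}$,
$$|\nabla v|\le C|\nabla\mathrm{II}|\le C\eta .\tag{9}$$

For $v\in\mathcal P$ based at $x$, put $\zeta(v)=x+\sqrt p\,v+\mathrm{II}(v,v)$. Let $\angle_x$ be the angular distance on lines defined by $\|\cdot\|_x$. Let $\mathcal N(v,a)$ be the ball of radius $a$ about the line of $\zeta(v)$, with the metric $\angle_x$.

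**Lemma 6.2.1.** *If $a$ is small, and $\varepsilon$ is small in terms of $a$, then each $\mathcal N(v,a/2)$ contains a line of $\mathcal C$. Moreover, whenever $\phi_1v$ is defined, $\mathcal N(\phi_1v,a)\subset\mathcal N(v,a)$, and this inclusion is $e^{-1}$-Lipschitz.*

**Proof.** Consider a pseudo-flat, with $v=e_1$. By (3), $\zeta(\phi_sv)$ spans the fixed line of $z_1^+$. The identity map, from the norm at time $1$ to the norm at time $0$, has singular value $e^{\sqrt p}$ on this line. Its other singular values are at most $1$. So the induced projective map has derivative of norm $e^{-\sqrt p}<e^{-1}$ at this line.

This proves the statement on pseudo-flats for small $a$, with strict inequalities. It persists for small $\varepsilon$ by (F3) and (F4). □

### 6.3. Good points

Fix an integer $R\ge1$. Call $v\in\mathcal P$ *clear* if it is based in $\{d_S\ge2\}$, its trajectory exists on $[0,R]$, and
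$$\int_0^R\eta(\phi_sv)\,ds<e^{-2\kappa}.$$
A trajectory that starts in $\{d_S\ge2\}$ stays in $\{d_S\geq1\}$ as long as the integral of $\eta$ along it is at most $e^{-2\kappa}$.

Call $y\in M\setminus S$ *good* if the following holds for all principal directions $v,v'$ at $y$ with $v'\ne\pm v$:

* $v'$ is clear;
* denoting by $v_t$ the continuation of $v$ along the trajectory of $v'$, the direction $v_t$ is clear for every $t\in\delta\mathbb N\cap[0,R]$.

**Lemma 6.3.1.** *The points of $B(o,r)$ that are not good have volume at most $CR^2\int_{B(o,r+2R)}\eta$.*

**Proof.** We first estimate the directions over $B(o,\rho)$ that are not clear. Those based in $\{d_S<2\}$ have measure at most $C\int_{B(o,\rho)}\eta$.

Let $\mathcal B$ be the set of the others. Each $v\in\mathcal B$ has a time $T(v)\le R$ at which the integral of $\eta$ reaches $e^{-2\kappa}$. The map $\phi_s$ is injective. By (9), its Jacobian at $v$ lies between two positive constants for $s\le T(v)$. Therefore
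$$e^{-2\kappa}\,\mathrm{Vol}(\mathcal B)=\int_0^R\!\!\int_{\{T\ge s\}}\eta(\phi_sv)\,dv\,ds\le CR\int_{B(o,\rho+R)}\eta .$$

The pairs $(v,v')$ also form a finite cover of $M\setminus S$. The flow of $v'$ on this cover is injective, with Jacobian between two positive constants where $v'$ is clear. So for each $t$, the pairs over $B(o,r)$ for which $v'$ is clear but $v_t$ is not have measure at most $CR\int_{B(o,r+2R)}\eta$.

Sum over the at most $1+R/\delta$ values of $t$. Finally, the points of $S\cap B(o,r)$ have volume at most $\int_{B(o,r)}\eta$. □

**Lemma 6.3.2.** *If $R\ge C$, every good point $y$ satisfies $d_S(y)\ge cR$.*

**Proof.** For each clear $v$, choose a nonzero $z(v)\in\mathcal C$ whose line lies in $\mathcal N(\phi_Rv,a/2)$. By Lemma 6.2.1, this line lies in $\mathcal N(\phi_sv,a)$ for all integers $0\le s\le R$. It is thus $O(a)$-close to $\zeta(\phi_sv)$ for all $s\in[0,R]$.

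Fix $v,v'$ at $y$ with $v'\neq\pm v$, and let $y_t$ be the base point of $\phi_tv'$. Put $z=z(v)$, $z'=z(v')$ and $T=R/(4\sqrt p)$.

**First step: $z$ is $O(a)$-close to $\zeta(v_t)$ for $t\le T$.** Let $t\in\delta\mathbb N$. The directions $v_t$ and $v_{t+\delta}$ are joined in $\mathcal P$ by a path of length $\delta$. Let $\ell(s)$ be the length of the image of this path under $\phi_s$.

While $\ell\le\frac12$, this image avoids $S$, and (9) gives $\ell'\le C\eta(\phi_sv_t)\,\ell$. Since $v_t$ is clear, Gronwall's lemma gives $\ell(R)\le C\delta$. For $\delta$ small, both $z(v_t)$ and $z(v_{t+\delta})$ therefore lie in $\mathcal N(\phi_Rv_t,a)$. By Lemma 6.2.1,
$$\angle_{y_t}\big(z(v_t),z(v_{t+\delta})\big)\le2ae^{-R}.$$

By Corollary 3.1.2, the angular distances at the points $y_t$ with $t\le T$ differ by a factor at most $e^{2\sqrt p\,T}=e^{R/2}$. Summing, we get for large $R$
$$\angle_{y_t}(z,z(v_t))\le(T/\delta)\,2ae^{-R/2}\le a\qquad(t\in\delta\mathbb N,\ t\le T).$$
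This proves the claim at these times. It follows at the intermediate times, since $\delta$ is small.

**Second step: $z$ and $z'$ are almost orthogonal.** At $y_t$, for $t\le T$, we now have
$$\nabla\log u_z=-\sqrt p\,v_t+O(a),\qquad \nabla\log u_{z'}=-\sqrt p\,\dot y_t+O(a).$$
Also $\langle v_t,\dot y_t\rangle=O(a)$ when $\varepsilon$ is small. For small $a$, this gives
$$\tfrac d{dt}\log(u_zu_{z'})(y_t)\le-\sqrt p+O(a)\le-1 .$$
Hence $[z,z']_y\le e^{-T}[z,z']_{y_T}\le Ce^{-T}$.

**Third step: propagation.** Let $z_i^\pm$ be the vectors $z(v)$ attached to the $2p$ principal directions at $y$. By (3), $[z_i^+,z_i^-]_y=2p+O(a)>1$. By the second step, for $x\in B(y,cR)$ and $i\neq j$,
$$[z_i^\pm,z_j^\pm]_x\le Ce^{-T+CcR}.$$
For $c$ small and $R$ large, this is below the number $\beta$ given by Lemma 2.3.1 for $\alpha=1$ and our $\varepsilon$.

Consider the points of $B(y,cR)$ at which $[z_i^+,z_i^-]\ge1$ for all $i$. They form a closed subset containing $y$. By Lemma 2.3.1 this subset is also open, so it is the whole ball. The same lemma then gives $\sigma<\varepsilon$ on the ball. □

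**Proof of Theorem 6.0.1.** For large $r$, take $R=\lceil r/c\rceil$, with $c$ as in Lemma 6.3.2. Since $o\in S$, no point of $B(o,r)$ is good. Lemmas 6.3.1 and 6.1.1 give the inequality, with $\varepsilon_0=\varepsilon/2$. □

## 7. The case of surfaces

Let $p=2$, and put $a=\mathrm{II}(e_1,e_1)$ and $b=\mathrm{II}(e_1,e_2)$. The quartic differential $\varphi_4$ is holomorphic [Mo, Section 5.1], and its pointwise norm is
$$|\varphi_4|=\big||a|^2-|b|^2-2i\,a\cdot b\big| .$$
Rotate the frame so that $a\perp b$ and $\alpha:=|a|\ge\beta:=|b|$. Then
$$1+K=\alpha^2+\beta^2,\qquad|\varphi_4|=\alpha^2-\beta^2\le1 .$$

### 7.1. A pointwise inequality

**Lemma 7.1.1.** *Every maximal surface satisfies $K\le-\frac13+\frac12|\varphi_4|$.*

**Proof.** Consider $\lambda=a\cdot\nu_1+b\cdot\nu_2$, where $(\nu_1,\nu_2)$ is an orthonormal pair of normal vectors. At a given point, its maximum over all tangent frames and all such pairs is $\alpha+\beta$. This maximum is attained when $a=\alpha\nu_1$ and $b=\beta\nu_2$.

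By (F3), $\alpha+\beta$ attains its maximum over all pointed maximal surfaces. At such a point, extend the frames by radial parallel transport. Identity (2) gives
$$0\ge\Delta\lambda=\alpha(-2+2\alpha^2+4\beta^2)+\beta(-2+2\beta^2+4\alpha^2)=2(\alpha+\beta)(\alpha^2+\alpha\beta+\beta^2-1).$$
Since $\alpha^2+\alpha\beta+\beta^2\ge\frac34(\alpha+\beta)^2$, we get $(\alpha+\beta)^2\le\frac43$ on every maximal surface. Finally $(\alpha-\beta)^2\le|\varphi_4|$, and therefore
$$1+K=\tfrac12(\alpha+\beta)^2+\tfrac12(\alpha-\beta)^2\le\tfrac23+\tfrac12|\varphi_4|.\qquad\square$$

### 7.2. Pinching and polynomial differentials

**Proposition 7.2.1.** *Condition (vi) implies (iv), and condition (vii) implies (ii).*

**Proof.** Assume (vi). By Lemma 7.1.1, $|\varphi_4|$ lies between two positive constants outside a compact set. There the metric $|\varphi_4|^{1/2}g$ is flat and bi-Lipschitz to the induced metric $g$. Extend it to a smooth metric on $\Sigma$. The result is complete, bi-Lipschitz to $g$, and flat outside a compact set. By volume comparison it has at most quadratic area growth, and so does $g$.

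Assume (vii). Write $g=e^{2u}|dz|^2$ and $\varphi_4=f\,dz^4$, with $f$ a polynomial. Then $|\varphi_4|=|f|e^{-4u}$ and $\Delta_0u=-Ke^{2u}\ge0$, where $\Delta_0$ is the Euclidean Laplacian.

As in the Ahlfors–Schwarz lemma, fix $z_0$ and maximize $F=e^{2u}(1-|z-z_0|^2)^2$ on the unit disc about $z_0$. At the maximum, $\Delta_0\log F\le0$ gives $-KF\le4$. There are two cases at that point.

* If $|\varphi_4|\le\frac13$, then $K\le-\frac16$ by Lemma 7.1.1, so $F\le24$.
* Otherwise $F\le e^{2u}\le(3|f|)^{1/2}$.

Since $e^{2u(z_0)}\le\max F$, we obtain $u(z)\le A\log(2+|z|)$ for some $A$. By Jensen's formula, a subharmonic function with this growth has finite Riesz mass. That mass is $\int|K|$. □

## 8. Main theorem

**Proof of Theorem 1.2.1.** None of the conditions or limits depends on the center of the balls.

Assume (i). Proposition 4.2.1(b) gives (v), since $X$ is bi-Lipschitz to $\mathbb R^p$. Theorems 4.3.1 and 4.4.1 give the two formulas. The second formula implies (ii), and it implies (iii) by Markov's inequality.

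Condition (v) clearly implies (iv). Each of (ii) and (iii) implies
$$\liminf_{r\to\infty} r^{2-p}\,\mathrm{Vol}(B_r\cap S_{\varepsilon_0})<\infty .$$
This gives (iv), by Theorem 6.0.1 if $M$ is not a pseudo-flat, and trivially otherwise. Finally, (iv) implies (i) by Theorem 5.2.1. □

**Proof of Corollary 1.2.2.** If $M$ is not a pseudo-flat, Theorem 6.0.1 and Proposition 5.1.1 give $\mathrm{Vol}(B_r\cap S_{\varepsilon_0})\ge cr^{p-2}$ for large $r$. Both assertions follow. □

**Proof of Theorem 1.2.3.** Condition (i) implies (vi) by Proposition 4.2.1(e). It implies (vii) by the Main Theorem of [Mo]. The converse implications follow from Proposition 7.2.1 and Theorem 1.2.1.

The hyperbolic Veronese surface [Is] is a complete maximal surface in $\mathbf H^{2,2}\subset\mathbf H^{2,n}$ with $K\equiv-1/3$. Its area growth is exponential, so it is not polygonal. Hence the strict inequality in (vi) cannot be weakened. □
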